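\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bv}{\boldsymbol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A Short Proof of the Character Sum Bound over GAPs]{A Short Proof of Shao's Bound for Character Sums over Generalized Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao proved that a primitive Dirichlet character modulo $q$ has sum $O_r(q^{1/2}(\log q)^r)$ over every proper generalized arithmetic progression of rank $r$ in $\Z/q\Z$. We give a much shorter proof, with an explicit constant. The counting of solutions to linear congruences is replaced by an elementary inequality for a single geometric sum, followed by Parseval's identity. The corresponding bounds for polynomial exponential sums and multilinear character sums follow at the same time.
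\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $q\geq 2$, and put $\Z_q=\Z/q\Z$, $e(\theta)=\exp(2\pi i\theta)$ and $e_q(x)=e(x/q)$. Given elements $a_0,\ldots,a_r$ of an abelian group and integers $H_1,\ldots,H_r\geq 2$, the set
\begin{equation}\label{eq:gap}
A=\{a_0+h_1a_1+\cdots+h_ra_r:0\leq h_i<H_i\}
\end{equation}
is called a generalized arithmetic progression (GAP) of rank $r$ with side lengths $H_1,\ldots,H_r$. It is \emph{proper} when different tuples $(h_1,\ldots,h_r)$ give different elements. For $f:\Z_q\to\C$, let $S(f,r)$ be the largest value of $|\sum_{n\in A}f(n)|$ as $A$ runs through the proper GAPs of rank $r$ in $\Z_q$.

Shao \cite{shao} estimated such sums by the completion method, whose main input is a bound for the $\ell^1$ norm of the Fourier transform of $A$. The purpose of this note is to obtain that bound, and with it the three theorems below, in a few lines.

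\subsection{Character sums over GAPs}

The P\'olya--Vinogradov inequality bounds the sum of a primitive character modulo $q$ over an interval by $O(q^{1/2}\log q)$. Its extension to GAPs is \cite[Theorem 1.1]{shao}, which we prove in the following explicit form.

\begin{thm}[Shao]\label{thm:main}
If $\chi$ is a primitive Dirichlet character modulo $q$ and $r\geq 1$, then
\[ S(\chi,r)\leq q^{\frac12}\left(\frac{7\log q}{r}\right)^r. \]
\end{thm}

The proof in \cite{shao} sorts the frequencies $b\in\Z_q$ into boxes according to the position of $(a_1b,\ldots,a_rb)$. The number of frequencies in a box is the number of solutions to a system of linear congruences in short intervals. This is bounded in \cite[Proposition 2.2]{shao} by smoothing, expanding in additive characters, making a second division into boxes, and estimating the resulting sums in two ranges.

None of these steps is needed here. We observe that a geometric sum is bounded pointwise by a weighted sum of the \emph{squares} of its partial sums (Lemma \ref{lem:key}). Multiplying $r$ copies of this inequality bounds the $\ell^1$ norm attached to $A$ by squared $\ell^2$ norms attached to subprogressions of $A$, and Parseval's identity evaluates those exactly.

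The argument has several antecedents. The reduction to an $\ell^1$ norm is classical and is the one used in \cite{shao}. The squares in Lemma \ref{lem:key} are multiples of Fej\'er kernels, and one Fej\'er kernel in each coordinate already appears in Shao's smoothing step, which he attributes to his referee. For intervals, the idea of deriving the P\'olya--Vinogradov inequality from mean square estimates is due to Dobrowolski and Williams \cite{dw}. It was refined by Bachman and Rachakonda \cite{br}, and related to the Fourier analytic proof by Frolenkov and Soundararajan \cite{fs}. The lemma itself may be viewed as a finite, one-sided form of the expansion
\[ |\sin x|=\frac{8}{\pi}\sum_{n\geq 1}\frac{\sin^2 nx}{4n^2-1}, \]
which Szeg\H{o} \cite{szego} used to study Lebesgue constants. What matters for us is that the majorant can be cut off at the length of the original sum, so that it involves only subprogressions of $A$, and these inherit properness.

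Among later works, Fouvry, Kowalski and Michel \cite{fkm} quote Shao's $\ell^1$ bound, and complement it with a different estimate that is useful when $|A|$ is near $q^{1/2}$. For prime moduli and rank two, Alsetri and Shao \cite{as} prove a Burgess type bound, while Illarionov and Oganisyan \cite{io} estimate the $\ell^1$ norm by counting solutions of a congruence in dyadic boxes.

\subsection{Polynomial exponential sums over GAPs}

Using Weil's bound in place of the Gauss sum, we recover \cite[Theorem 1.3]{shao}.

\begin{thm}[Shao]\label{thm:exp}
Suppose that $q$ is prime, and that $h\in\Z[x]$ has degree $2\leq d<q$ and leading coefficient prime to $q$. Then $f(n)=e_q(h(n))$ satisfies
\[ S(f,r)\leq (d-1)q^{\frac12}\left(\frac{7\log q}{r}\right)^r. \]
\end{thm}

\subsection{Multilinear character sums over GAPs}

Working in $\Z_q^s$ requires no extra effort, and gives \cite[Theorem 1.4]{shao}.

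\begin{thm}[Shao]\label{thm:multi}
If $\chi$ is a primitive Dirichlet character modulo $q$ and $A\subset\Z_q^s$ is a proper GAP of rank $r$, then
\[ \Bigg|\sum_{(x_1,\ldots,x_s)\in A}\chi(x_1\cdots x_s)\Bigg|\leq q^{\frac s2}\left(\frac{7s\log q}{r}\right)^r. \]
\end{thm}

\vspace{3mm}
Section \ref{sec:key} contains the pointwise inequality, and Section \ref{sec:l1} the $\ell^1$ bound. The three theorems are deduced in Section \ref{sec:sums}, and Section \ref{sec:open} comments on questions raised in \cite{shao}. Apart from the orthogonality of additive characters, the only result quoted in the proof of Theorem \ref{thm:main} is the modulus of a Gauss sum.

\section{A Pointwise Bound for Geometric Sums}\label{sec:key}

For an integer $n\geq 1$ and $\theta\in\R$, write
\[ D_n(\theta)=\sum_{h=0}^{n-1}e(h\theta). \]

\begin{lem}\label{lem:key}
For every integer $H\geq 1$ and every $\theta\in\R$,
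\[ |D_H(\theta)|\leq\frac52\sum_{n=1}^{H}\frac{|D_n(\theta)|^2}{n^2}. \]
\end{lem}

\begin{proof}
Both sides are even, continuous and $1$-periodic, so we may take $0<\theta\leq\frac12$. Then $|D_n(\theta)|=|\sin\pi n\theta|/\sin\pi\theta$. Recall that $2t\leq\sin\pi t\leq\pi t$ for $0\leq t\leq\frac12$.

Put $M=|D_H(\theta)|$, so that $M\leq H$ and $M\leq 1/(2\theta)$. Every positive integer $n\leq M$ therefore has $n\leq H$ and $n\theta\leq\frac12$, and contributes
\[ \frac{|D_n(\theta)|^2}{n^2}\geq\left(\frac{2n\theta}{n\pi\theta}\right)^2=\frac{4}{\pi^2}>\frac25 \]
to the sum. The term $n=1$ always equals $1$, and there are at least $M-2$ integers with $2\leq n\leq M$. Hence the sum is at least $1+\frac25(M-2)>\frac25M$.
\end{proof}

\section{The $\ell^1$ Norm of the Fourier Transform of a GAP}\label{sec:l1}

For $f:\Z_q^s\to\C$ and $\bv b\in\Z_q^s$, set
\[ \hat f(\bv b)=\sum_{\bv x\in\Z_q^s}f(\bv x)e_q(\bv x\cdot\bv b),\qquad \|\hat f\|_1=\sum_{\bv b\in\Z_q^s}|\hat f(\bv b)|. \]
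We identify a set $B\subset\Z_q^s$ with its indicator function. Parseval's identity then reads $\sum_{\bv b}|\hat B(\bv b)|^2=q^s|B|$. The next statement is an explicit version of \cite[Theorem 3.2]{shao}; Theorem \ref{thm:main} needs only the case $s=1$.

\begin{thm}\label{thm:l1}
A proper GAP $A\subset\Z_q^s$ with side lengths $H_1,\ldots,H_r\geq 2$ satisfies
\[ \|\hat A\|_1\leq q^s\prod_{i=1}^r(7\log H_i). \]
\end{thm}

\begin{proof}
Write $A$ as in \eqref{eq:gap}, with $\bv a_0,\ldots,\bv a_r\in\Z_q^s$. For each integer tuple $\bv n=(n_1,\ldots,n_r)$ with $1\leq n_i\leq H_i$, consider the subprogression
\[ A_{\bv n}=\{\bv a_0+h_1\bv a_1+\cdots+h_r\bv a_r:0\leq h_i<n_i\}. \]
The elements listed are distinct because $A$ is proper. Thus
\[ |A_{\bv n}|=n_1\cdots n_r,\qquad |\hat A_{\bv n}(\bv b)|=\prod_{i=1}^r\left|D_{n_i}\left(\frac{\bv a_i\cdot\bv b}{q}\right)\right|. \]
This includes $A$ itself, which is the case $\bv n=(H_1,\ldots,H_r)$. Apply Lemma \ref{lem:key} with $H=H_i$ and $\theta=\bv a_i\cdot\bv b/q$, and multiply over $1\leq i\leq r$, to get
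\[ |\hat A(\bv b)|\leq\left(\frac52\right)^r\sum_{\bv n}\frac{|\hat A_{\bv n}(\bv b)|^2}{|A_{\bv n}|^2}. \]
Now sum over $\bv b$. By Parseval's identity,
\[ \|\hat A\|_1\leq\left(\frac52\right)^r\sum_{\bv n}\frac{q^s}{|A_{\bv n}|}=q^s\prod_{i=1}^r\left(\frac52\sum_{n=1}^{H_i}\frac1n\right). \]
The $i$th factor is at most $\frac52(1+\log H_i)\leq 7\log H_i$, since $H_i\geq 2$.
\end{proof}

\section{Deduction of the Character Sum and Exponential Sum Bounds}\label{sec:sums}

It remains to carry out the usual completion step.

\begin{lem}\label{lem:completion}
For any $f:\Z_q^s\to\C$ and any proper GAP $A\subset\Z_q^s$ of rank $r$,
\[ \Bigg|\sum_{\bv x\in A}f(\bv x)\Bigg|\leq\left(\frac{7s\log q}{r}\right)^r\max_{\bv b}|\hat f(\bv b)|. \]
\end{lem}

\begin{proof}
Fourier inversion and Theorem \ref{thm:l1} give
\[ \Bigg|\sum_{\bv x\in A}f(\bv x)\Bigg|=\frac1{q^s}\Bigg|\sum_{\bv b}\hat f(\bv b)\hat A(-\bv b)\Bigg|\leq\max_{\bv b}|\hat f(\bv b)|\prod_{i=1}^r(7\log H_i). \]
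As $\sum_i\log H_i=\log|A|\leq s\log q$, the claim follows from the inequality between the arithmetic and geometric means.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a primitive character $\chi$ modulo $q$ one has $\hat\chi(b)=\bar\chi(b)\tau(\chi)$ for all $b\in\Z_q$, where the Gauss sum $\tau(\chi)$ has modulus $q^{1/2}$ (see \cite[Chapter 9]{davenport}). So $|\hat\chi(b)|\leq q^{1/2}$ for all $b$, and Lemma \ref{lem:completion} with $s=1$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Weil's bound \cite[Theorem 5.38]{ln} states that, for $q$ prime and $g\in\Z_q[x]$ of degree $1\leq d<q$, one has $|\sum_{x\in\Z_q}e_q(g(x))|\leq(d-1)q^{1/2}$. Because $d\geq2$, the polynomial $g(x)=h(x)+bx$ has degree $d$ modulo $q$ for every $b$. Hence $|\hat f(b)|\leq(d-1)q^{1/2}$, and we apply Lemma \ref{lem:completion} with $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
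For $f(\bv x)=\chi(x_1)\cdots\chi(x_s)$ we have $|\hat f(\bv b)|=|\hat\chi(b_1)\cdots\hat\chi(b_s)|\leq q^{s/2}$, so Lemma \ref{lem:completion} applies once more.
\end{proof}

\section{Remarks on Open Questions}\label{sec:open}

At the end of \cite[Section 4]{shao} it is suggested that the bound $S(\chi,r)\ll_r q^{1/2}(\log q)^r$ may extend to all nonprincipal characters. Without some restriction on the GAP it does not. Take $q=3p$ with $p>3$ prime, and let $\chi$ modulo $q$ be induced by the nonprincipal character modulo $3$. The progression $\{1+3h:0\leq h<p\}$ is proper in $\Z_q$, and $\chi$ equals $1$ at each of its elements except the one divisible by $p$. Therefore $S(\chi,1)\geq q/3-1$.

For primitive characters, Shao also asks whether Theorem \ref{thm:main} can be improved under the Generalized Riemann Hypothesis, and for examples in which $S(\chi,r)$ is large. Our argument, like the original one, uses nothing about $\chi$ beyond the size of its Fourier coefficients, and it does not address these two questions.

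\end{document}
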